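\documentclass[leqno,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\nh}{\nabla_h}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\br}{\bar\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tR}{\tilde R}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
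\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong gravity prevents blow-up]{Strong gravity prevents blow-up in stably stratified, density-dependent incompressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional density-dependent incompressible Navier--Stokes equations with gravity between two no-slip plates. We make no Boussinesq approximation, and the density does not diffuse. For any $C^2$ strictly stable density profile and for ill-prepared $H^4$ data of any size, with density constant on each plate, we prove that the solution stays regular for all time once the Froude number $\eps$ is small. As $\eps\to0$ the plates damp the internal waves instantly. The flow converges to the layered two-dimensional Navier--Stokes system, uniformly on $[t_0,\infty)$ for every $t_0>0$.
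\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous, incompressible, inhomogeneous fluid in the channel $\Omega=\T^2_h\times(0,1)$, where $\T^2_h$ is a rectangular torus with arbitrary periods. Its density $\rho$ and velocity $u$ solve
\begin{equation}\label{INS}\tag{INS$_\eps$}
\left\lbrace
\begin{aligned}
&\dd_t\rho+u\cdot\nabla\rho=0,\\
&\rho(\dd_tu+u\cdot\nabla u)-\nu\Delta u+\nabla P=-\eps^{-2}\rho\,e_3,\\
&\dive u=0,\qquad u|_{\dd\Omega}=0,\\
&(\rho,u)|_{t=0}=(\br+\eps\sigma_0,\,u_0).
\end{aligned}
\right.
\end{equation}
The viscosity $\nu>0$ is fixed and $\eps$ is the Froude number. The profile $\br$ depends only on the height $z$ and is stable: $b=-\br'>0$. The size of the density perturbation makes the available potential energy comparable to the kinetic energy.

A parcel displaced vertically oscillates at the buoyancy frequency $\eps^{-1}(b/\br)^{1/2}$. For small $\eps$ one therefore expects fast internal waves, together with a slow motion confined to horizontal layers. The slow motion is essentially two-dimensional. This suggests that strong gravity should prevent singularities, however large the data are.

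The corresponding effect of fast rotation is classical \cite{BMN,CDGG}. For stratification, it has been studied in the Boussinesq approximation, with constant buoyancy frequency and no boundary. The limit dynamics go back to Embid and Majda \cite{EM}. Large solutions with a diffusive density were constructed by Scrobogna \cite{S1,S2} and Charve \cite{Charve}. Ngo and Scrobogna \cite{NS}, whose paper is our starting point, removed the diffusion. They work on an arbitrary three-dimensional torus with data in $H^s$, $s>9/2$, of arbitrary horizontal average. Their estimates depend on the length of the time interval, and their convergence is local in time.

Less is known for the equations \eqref{INS} themselves. The large global solutions of which we are aware come from other mechanisms, such as slow variation in one direction \cite{CZ}, closeness to a planar flow \cite{MXZ}, or a large density-dependent viscosity \cite{HLZ}. With gravity, the stability of the rest state is studied in \cite{JJ,JZ}, and inviscid flows with variable buoyancy frequency in \cite{DLS}. Basari\'c, Bella, Feireisl, Oschmann and Titi \cite{BBFOT} derived the layered system in $\Omega$ from well-prepared weak solutions of a compressible heat-conducting model, and proved that this limit system is globally well-posed.

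We prove that gravity does regularize \eqref{INS}. Compared with \cite{NS}, there are four new difficulties.
\begin{enumerate}
\item The density enters the inertia. For a wave, $(\rho-\br)\dd_tu$ is as large as $u\cdot\nabla u$.
\item The walls create boundary layers and the coefficients depend on $z$. Vertical derivatives therefore do not commute with the singular operator, while the transport term $u^3\dd_z\rho$ seems to require them.
\item The profile is arbitrary. Short waves may be trapped near an interior maximum of $b/\br$, where they hardly feel the walls, so their nonlinear interactions have to be kept.
\item We want one threshold on $\eps$ for all times, although fine density structures relax arbitrarily slowly.
\end{enumerate}

\subsection{Notation}

We write $x=(x_h,z)$ and $u=(u^h,u^3)$. The horizontal average of $f$ is $\underline f$. The Leray projector of $\T^2_h$, acting on each horizontal plane and preserving averages, is $\bP_h$. The norm of $L^2(\Omega)$ is $\|\cdot\|$. \emph{An index $s$ counts horizontal derivatives only}: with $|f|_s=\|f(\cdot,z)\|_{H^s(\T^2_h)}$, we set
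\[
\|f\|_s=\big\||f|_s\big\|_{L^2(0,1)},\qquad
\|f\|_{s,\infty}=\big\||f|_s\big\|_{L^\infty(0,1)},\qquad
\|f\|_{s,-1}=\|(1-\Delta_h)^{s/2}f\|_{H^{-1}(\Omega)}.
\]
We use freely that $|fg|_s\le C|f|_s|g|_s$ and $\|f\|_{L^\infty}\le C\|f\|_{s,\infty}$ for $s>1$, and that
\begin{equation}\label{agmon}
\|f\|_{s,\infty}^2\le C\|f\|_s\big(\|f\|_s+\|\dd_zf\|_s\big),\qquad
\|f\|_{s,-1}\le C\int_0^1|f|_s\,dz .
\end{equation}
In particular $\|f\|_{s,\infty}\le C\|\dd_zf\|_s$ if $f$ vanishes on $\dd\Omega$. For a small $\gamma\in(0,1/2]$, to be fixed independently of $\eps$, we put
\[
[f]_s=\Big(\int_0^\infty e^{2\gamma t}\|f(t)\|_s^2\,dt\Big)^{1/2},
\]
and we define $[f]_{s,\infty}$ and $[f]_{s,-1}$ in the same way. Note that $\int_0^\infty\|f\|_s\,dt\le C[f]_s$.

\subsection{Results}

Given $M\ge1$, we assume that
\begin{equation}\label{H}\tag{H$_M$}
\begin{gathered}
\|\br\|_{C^2([0,1])}\le M,\qquad \br\ge1/M,\qquad b=-\br'\ge1/M,\\
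u_0,\sigma_0\in H^4\cap H^1_0(\Omega),\qquad \dive u_0=0,\qquad \underline{\sigma_0}=0,\qquad \|u_0\|_{H^4}+\|\sigma_0\|_{H^4}\le M.
\end{gathered}
\end{equation}
All constants, and all quantities written $o(1)$ as $\eps\to0$, depend only on $M$, $\nu$ and the periods. The condition $\underline{\sigma_0}=0$ is thus only a normalization, since $\eps\underline{\sigma_0}$ can be included in $\br$.

We rely on the classical local theory \cite{LS,CK,Kim}. It is usually stated in smooth bounded domains. Its proof uses only Sobolev inequalities and Stokes regularity, which hold in $\Omega$.

\begin{theorem}\label{thm:local}
Let $\eps>0$, let the initial density be positive on $\overline\Omega$ and belong to $H^2\cap C^1(\overline\Omega)$, and let $u_0\in H^2\cap H_0^1$ be divergence-free. Then \eqref{INS} has a unique maximal strong solution, with
\[
\rho\in L^\infty(0,T;W^{1,\infty}),\quad u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,6}),\quad \dd_tu\in L^2(0,T;H^1)
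\]
for all $T<T^\star$. If $T^\star<\infty$, then $\|\nabla u(t)\|$ is unbounded on $[0,T^\star)$.
\end{theorem}

The limit dynamics are given by the layered system
\begin{equation}\label{S0}\tag{S$_0$}
\left\lbrace
\begin{aligned}
&\br(\dd_tv+v\cdot\nh v)-\nu\Delta v+\nh q=0,\\
&\dive_hv=0,\qquad v|_{\dd\Omega}=0,\qquad v|_{t=0}=\bP_hu_0^h .
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{thm:main}
For every $M\ge1$ there is $\eps_0>0$ such that, for all $\eps\in(0,\eps_0]$ and all data satisfying \eqref{H}, the strong solution of \eqref{INS} is global: $T^\star=\infty$. Moreover
\begin{equation}\label{decay}
\|u(t)\|+\eps^{-1}\|\rho(t)-\br\|\le C\big(e^{-\gamma t}+\eps^{1/3}\big)\qquad(t\ge0).
\end{equation}
If $v$ is the global solution of \eqref{S0}, then, as $\eps\to0$,
\begin{gather}
\|\bP_hu^h-v\|_{L^\infty(\R_+;L^2)\cap L^2(\R_+;H^1)}+\|u-(v,0)\|_{L^2(\R_+;L^2)}=o(1),\label{conv1}\\
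\sup_{t>0}\ \min(1,\sqrt t)\,\Big(\|u(t)-(v(t),0)\|+\eps^{-1}\|\rho(t)-\br\|\Big)=o(1).\label{conv2}
\end{gather}
\end{theorem}

\begin{rem}
The slow part and the wave part of the data may both be arbitrarily large, and the density may vary by any factor across the channel. Some stratification is needed. If $\br$ is constant and $\sigma_0=0$, gravity is a gradient and \eqref{INS} is the usual Navier--Stokes system.
\end{rem}

\begin{rem}
On the torus the waves survive in the limit and solve a resonant equation \cite{NS}. By \eqref{conv2}, no such equation appears between no-slip walls. The condition $\sigma_0|_{\dd\Omega}=0$ says that each plate is a level set of the density, a property that the flow preserves. We do not treat other wall densities, for which slowly decaying density boundary layers are expected (compare \cite{DGL}). Our value of $\eps_0$ is not explicit.
\end{rem}

We never estimate derivatives of $\rho$ uniformly in $\eps$. Instead we build a global approximate solution whose unknown is the displacement $\eps\Theta$ of the level surfaces of the density. In this variable the quadratic terms contain no vertical derivative of $\Theta$, so horizontal regularity is enough to solve for it (Sections \ref{sec:lin}--\ref{sec:app}). The error is of size $\eps^{1/3}$ (Section \ref{sec:cons}). A relative energy then keeps the true solution within $C\eps^{1/3}$ of the approximation for all time. Any energy error much smaller than $\eps^{1/4}$ is subcritical at the scale $\eps^{1/2}$ where viscosity balances buoyancy, and this excludes blow-up (Section \ref{sec:proof}).

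Several tools are adapted from elsewhere. Level-surface (isopycnal) coordinates are standard in oceanography, see \cite{BD}. The relative energy is a moving version of the available potential energy of \cite{HM}. The damping of fast waves by no-slip walls was found for sound waves in \cite{DGLM}. Section \ref{sec:lin} uses a compensating functional as in \cite{SK} and an effective unknown as in \cite{Haspot}. The last step follows Leray's proof of eventual regularity \cite{Leray}.

Dividing the momentum equation by $\nu$ and changing $M$, we assume from now on that $\nu=1$.

\section{Analysis of the linear wave operator}\label{sec:lin}

A divergence-free field $u\in H^1_0$ splits into a layered part and a wave part:
\[
u=(\bP_hu^h,0)+\cP w,\qquad w=u^3,\qquad \cP w=\big(\nh(-\Delta_h)^{-1}\dd_zw,\ w\big).
\]
Here $\underline w=0$, and the two parts are orthogonal on every horizontal plane. Both $w$ and $\dd_zw=-\dive_hu^h$ vanish on $\dd\Omega$.

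Let $(\cdot,\cdot)_b$ be the scalar product of $L^2(\Omega;b\,dx)$. Let $\Lambda^4$ be the positive self-adjoint operator on this space defined by the form $\|\Delta f\|^2$ on $H^2_0(\Omega)$. Then $\|\Lambda^2f\|_b=\|\Delta f\|$. Since $[L^2,H_0^2]_{1/2}=H^1_0$ \cite[Chapter 1]{LM}, the domain of $\Lambda$ is $H_0^1$ and $\|\Lambda f\|_b\simeq\|\nabla f\|$. By duality, $\|\Lambda^{-1}f\|_b\simeq\|f\|_{H^{-1}}$. We define the spectral projectors
\[
S=\mathbf 1_{\{\Lambda\le\eps^{-1/3}\}},\qquad Q=1-S.
\]
They commute with horizontal Fourier multipliers, they are uniformly bounded on $L^2$ and $H^1_0$, and
\begin{equation}\label{bern}
\|\nabla Sf\|_s\le C\eps^{-1/3}\|f\|_s,\qquad \|Qf\|_s\le C\eps^{1/3}\|\nabla f\|_s\quad(f|_{\dd\Omega}=0).
\end{equation}

This section concerns the linear system
\begin{equation}\label{L}
\left\lbrace
\begin{aligned}
&\br\,\dd_tu-\Delta u+\nabla p+\eps^{-1}b\,\Theta e_3=F,\qquad \dive u=0,\qquad u|_{\dd\Omega}=0,\\
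&\dd_t\Theta+Q\Theta-\eps^{-1}u^3=SG,
\end{aligned}
\right.
\end{equation}
with data $(u_0,\Theta_0)$ and $\underline{\Theta_0}=\underline G=0$. For fixed $\eps$ it is a bounded perturbation of the Stokes system, so it has a unique energy solution. The term $Q\Theta$ is an artificial damping, which will be counted as an error later. We set
\begin{gather*}
\|(u,\Theta)\|_{X_s}=\sup_{t\ge0}e^{\gamma t}\|(u,\Theta)\|_s+[\nabla u]_s+[\nabla S\Theta]_s+[\Theta]_s,\\
\|U\|_{Y_s}^4=\int_0^\infty\!\!\int_0^1e^{4\gamma t}|U|_s^4\,dz\,dt,\qquad
\cK_s=\|(u_0,\Theta_0)\|_s+[F]_{s,-1}+[G]_{s,-1}.
\end{gather*}
If $U$ vanishes on $\dd\Omega$, then \eqref{agmon} gives
\begin{equation}\label{Yint}
\|U\|_{Y_s}^4\le C\Big(\sup_te^{\gamma t}\|U\|_s\Big)^2\,[U]_s\,[\nabla U]_s .
\end{equation}

\begin{prop}\label{pr:unif}
If $\gamma$ is small enough, then $\|(u,\Theta)\|_{X_s}\le C\cK_s$ for all $\eps\in(0,1]$.
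\end{prop}

\begin{prop}\label{pr:damp}
There is $\delta=\delta(\eps)=o(1)$ such that the wave part $W=(\cP u^3,S\Theta)$ satisfies
\[
[W]_s+\|W\|_{Y_s}\le\delta\,\cK_s .
\]
\end{prop}

\begin{prop}\label{pr:vert}
If $s\ge1$ and $Q\Theta_0=0$, then $\Theta(t)\in H^2_0$ and
\[
[\nabla\Theta]_{s-1}\le C\big(\cK_s+[F]_{s-1}\big),\qquad \sup_t\|\Delta\Theta(t)\|_{s-1}\le C\eps^{-1}\cK_s .
\]
\end{prop}

\subsection{Proof of Proposition \ref{pr:unif}}

The layered part solves the heat equation $(\br\dd_t-\Delta)\bP_hu^h=\bP_hF^h$. Its bound follows from the energy estimate and Poincar\'e's inequality.

For the wave part we fix a horizontal Fourier mode, of modulus $\kappa\ge c>0$, and sum over modes at the end. Testing \eqref{L} with fields $\cP\phi$, $\phi\in H^2_0(0,1)$, gives
\begin{equation}\label{mode}
\cM\dd_tw+\kappa^{-2}\Lambda^4w+\eps^{-1}\Theta=f,\qquad \dd_t\Theta+Q\Theta-\eps^{-1}w=SG,
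\end{equation}
where
\[
b\,\cM w=\br w-\kappa^{-2}\dd_z(\br\,\dd_zw),\qquad (f,\phi)_b=\langle F,\cP\phi\rangle .
\]
We have $(\cM w,w)_b=\|\sqrt{\br}\,\cP w\|^2\simeq\kappa^{-2}\|\Lambda w\|^2$, and we put $\cD=\|\nabla\cP w\|=\kappa^{-1}\|\Lambda^2w\|_b$. Directly from the definitions,
\begin{equation}\label{Mf}
\begin{aligned}
\kappa\|\Lambda^{-1}\cM w\|&\le C\|\cP w\|,&\qquad \kappa\|\cM w\|&\le C\cD,\\
\kappa\|\Lambda^{-2}f\|&\le C\|F\|_{H^{-1}},&\qquad \kappa\|\Lambda^{-1}f\|&\le C\|F\|.
\end{aligned}
\end{equation}
The energy $E=(\cM w,w)_b+\|\Theta\|_b^2$ satisfies
\begin{equation}\label{en}
\tfrac12E'+\cD^2+\|Q\Theta\|_b^2=\operatorname{Re}\big((f,w)_b+(G,S\Theta)_b\big).
\end{equation}

To obtain dissipation for $S\Theta$, let $I=\eps\operatorname{Re}(\cM w,\Lambda^2S\Theta)_b$. The operator $\eps\Lambda^3S$ has norm at most one, so $|I|\le CE$ by \eqref{Mf}. From \eqref{mode},
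\[
I'+\|\Lambda S\Theta\|_b^2=\operatorname{Re}\Big(\big(\Lambda^{-2}f-\kappa^{-2}\Lambda^2w,\ \eps\Lambda^4S\Theta\big)_b+\big(\cM w,\ \Lambda^2Sw+\eps\Lambda^2SG\big)_b\Big).
\]
By \eqref{Mf}, the right-hand side is at most
\[
C\big(\|F\|_{H^{-1}}+\cD\big)\|\Lambda S\Theta\|+C\cD^2+C\cD\|G\|_{H^{-1}} .
\]
Hence, for a small $c_0>0$, we have $E+c_0I\simeq E$ and
\[
(E+c_0I)'+c\big(\cD^2+\|\Lambda S\Theta\|^2+\|Q\Theta\|^2\big)\le C\big(\|F\|_{H^{-1}}^2+\|G\|_{H^{-1}}^2\big).
\]
The dissipation on the left controls $E$. We may therefore multiply by $e^{2\gamma t}$, for $\gamma$ small, and integrate. \qed

\subsection{Proof of Proposition \ref{pr:damp}}

The point is that no inviscid wave satisfies the no-slip condition. In the next lemma the norms are taken on $(0,1)$.

\begin{lemma}\label{lem:uc}
Let $\kappa,\delta_1>0$. For $\eps$ small enough, uniformly over the profiles in \eqref{H}, all $\lambda\in\R$, $w\in H^2_0$ and $\Theta\in L^2$ satisfy
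\begin{multline*}
\|w\|_{H^1}+\|\Theta\|_{H^{-1}}\le\delta_1\Big(\|w\|_{H^2}+\|\Theta\|_{L^2}\\
+\|b(i\lambda\cM w+\eps^{-1}\Theta)\|_{H^{-2}}+\|b(i\lambda\Theta-\eps^{-1}w)\|_{H^{-2}}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Otherwise there are sequences, with $\eps_n\to0$, for which the left-hand side equals $1$ and the parenthesis is bounded. After extraction, $(w_n,\Theta_n)\rightharpoonup(w,\Theta)$ in $H_0^2\times L^2$ and $\br_n\to\br$ in $C^1$. We may also assume that
\[
\frac{(\lambda_n,\eps_n^{-1})}{|\lambda_n|+\eps_n^{-1}}\longrightarrow(\alpha_1,\alpha_2)\ne0 .
\]
By compact embedding, $(w,\Theta)\ne0$. Dividing the last two terms by $|\lambda_n|+\eps_n^{-1}$ and passing to the limit gives
\[
i\alpha_1\cM w+\alpha_2\Theta=0,\qquad i\alpha_1\Theta=\alpha_2w .
\]
If $\alpha_1=0$, then $w=\Theta=0$. If $\alpha_1\neq0$, then $w$ solves the linear second-order equation $\alpha_1^2\cM w=\alpha_2^2w$ with $w(0)=w'(0)=0$, and again $w=\Theta=0$. This is a contradiction.
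\end{proof}

Fix $\delta_0\in(0,1)$. On the modes $\kappa\ge1/\delta_0$ we have $\|W\|\le\delta_0\|\nabla W\|$, so they contribute at most $C\delta_0\cK_s$ to $[W]_s$.

Take one of the finitely many other modes, and let $\cK$ be its contribution to $\cK_0$. Let $(w_1,\Theta_1)$ be the product of $(w,\Theta)$ with $\min(1,t/\delta_0^2)\,e^{\gamma t}$, extended by zero for $t<0$. By \eqref{mode} and Proposition \ref{pr:unif}, the functions
\[
b(\cM\dd_tw_1+\eps^{-1}\Theta_1)\qquad\text{and}\qquad b(\dd_t\Theta_1-\eps^{-1}w_1)
\]
are bounded by $C(\delta_0)\cK$ in $L^2(\R;H^{-2})$. The pair $(w_1,\Theta_1)$ obeys the same bound in $L^2(\R;H^2\times L^2)$. We take the Fourier transform in time and apply Lemma \ref{lem:uc}, which gives
\[
\|w_1\|_{L^2(\R;H^1)}+\|\Theta_1\|_{L^2(\R;H^{-1})}\le C(\delta_0)\,\delta_1\,\cK .
\]
Moreover $\|S\Theta_1\|_b^2\le\|\Lambda^{-1}\Theta_1\|_b\|\Lambda S\Theta_1\|_b$. The times $t\le\delta_0^2$ contribute at most $C\delta_0\cK$ to $[W]_0$, by the uniform bound in Proposition \ref{pr:unif}. Choosing $\delta_1$ small in terms of $\delta_0$, we get $[W]_s\le C\delta_0\cK_s$ for all small $\eps$. The bound in $Y_s$ follows from \eqref{Yint}. \qed

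\subsection{Proof of Proposition \ref{pr:vert}}

The gradient of $S\Theta$ is controlled by Proposition \ref{pr:unif}. For $Q\Theta$ we introduce, on each mode,
\[
Z=\eps^{-1}\kappa^2\Lambda^{-4}Q\cM w,\qquad \Xi=Q\Theta+Z,\qquad a=1+\eps^{-2}\kappa^2\Lambda^{-4}.
\]
The terms $\eps^{-1}Qw$ in $\dd_tQ\Theta$ and $\dd_tZ$ cancel, so \eqref{mode} yields
\[
\dd_t\Xi+a\,\Xi=aZ+\eps^{-1}\kappa^2\Lambda^{-4}Qf,\qquad \Xi(0)=Z(0).
\]
In an eigenbasis of $\Lambda$ these are scalar equations with $a\ge1\ge2\gamma$. Young's convolution inequality gives
\[
[\Lambda\Xi]_0\le C\Big(\|a^{-1/2}\Lambda Z(0)\|+[\Lambda Z]_0+\big[\eps^{-1}\kappa^2a^{-1}\Lambda^{-3}f\big]_0\Big).
\]
For the three terms on the right we use, in this order,
\[
a^{-1/2}\le\eps\kappa^{-1}\Lambda^2,\qquad \eps^{-1}\Lambda^{-3}Q\le1,\qquad a^{-1}\le\eps\kappa^{-1}\Lambda^2 .
\]
By \eqref{Mf} they are bounded by $C\|\cP w(0)\|$, $C\kappa[\nabla\cP w]_0$ and $C[F]_0$. Since $Q\Theta=\Xi-Z$, the first estimate follows.

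For the second one, we have $\|\Lambda^2S\Theta\|_b\le\eps^{-2/3}\|\Theta\|_b$. Also $Q\Theta(t)=\eps^{-1}\int_0^te^{t'-t}Qw(t')\,dt'$ and $\|\Lambda^2w\|_b=\kappa\cD$. We conclude with Proposition \ref{pr:unif}. \qed

\section{The limit system}\label{sec:lim}

Global existence for \eqref{S0} is proved in \cite{BBFOT} for smoother data. We need bounds that are uniform in time, and we give the short argument. For a horizontal field, $X_s$ denotes the above norm with $\Theta=0$.

\begin{prop}\label{pr:lim}
For $\gamma$ small enough, \eqref{S0} has a unique global solution, and $\|v\|_{X_4}\le C$. Moreover the solution of
\begin{equation}\label{linlim}
\br\,\dd_ty-\Delta y+\br\,\bP_h\dive_h(v\otimes y+y\otimes v)=\bP_hH^h,\qquad y|_{\dd\Omega}=0,\qquad y|_{t=0}=0,
\end{equation}
satisfies $\|y\|_{X_4}\le C[H]_{4,-1}$.
\end{prop}

\begin{proof}
We have $[\br\dive_h(v\otimes v')]_{4,-1}\le C\|v\|_{Y_4}\|v'\|_{Y_4}$. With Proposition \ref{pr:unif} and \eqref{Yint}, the contraction principle gives a unique local solution. It continues as long as its $X_4$ norm stays finite.

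The vorticity $\omega=\dd_1v^2-\dd_2v^1$ and the average $\underline v$ vanish on $\dd\Omega$ and solve
\[
\br(\dd_t\omega+v\cdot\nh\omega)=\Delta\omega,\qquad \br\,\dd_t\underline v=\dd_z^2\underline v .
\]
The function $e^{-t/M}\cos z$ is a positive supersolution of both equations. The maximum principle and the planar Biot--Savart law give $\|v(t)\|_{L^\infty}\le Ce^{-t/M}$. Since $|v\otimes v|_4\le C\|v\|_{L^\infty}|v|_4$, we obtain
\[
\frac d{dt}\|\sqrt{\br}\,v\|_4^2+\|\nabla v\|_4^2\le C\|v\|_{L^\infty}^2\|v\|_4^2 .
\]
The bound on $v$ follows from the inequalities of Poincar\'e and Gronwall. In the same way,
\[
\frac d{dt}\|\sqrt{\br}\,y\|_4^2+\|\nabla y\|_4^2\le C\|v\|_{4,\infty}^2\|y\|_4^2+C\|H\|_{4,-1}^2,
\]
and $\|v\|_{4,\infty}^2\le C\|\nabla v\|_4^2$ has a bounded time integral.
\end{proof}

The number $\gamma$ is fixed from now on.

\section{Global propagation of regularity for an approximate system}\label{sec:app}

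Let $\bP$ be the orthogonal projector of $L^2(\Omega;\br\,dx)$ onto the divergence-free fields tangent to $\dd\Omega$. For $\underline\Theta=0$ we set
\[
\cR\Theta=-\bP\big(\br^{-1}b\,\Theta e_3\big).
\]
Thus $\eps^{-1}\cR\Theta$ is the acceleration caused by buoyancy. On each mode $\cR\Theta=-\cP\phi$, where $\phi\in H^1_0(0,1)$ solves $\cM\phi=\Theta$. This equation gives $\|\cP\phi\|\le C\|\Theta\|$ and $\|\dd_z^2\phi\|\le C\kappa^2\|\Theta\|$. Therefore
\begin{equation}\label{R}
\|\cR\Theta\|_s\le C\|\Theta\|_s,\qquad \|\nabla\cR\Theta\|_s+\|\cR\Theta\|_{s,\infty}\le C\|\Theta\|_{s+1}.
\end{equation}

We identify horizontal vectors with vectors of $\R^3$. Our approximate system is
\begin{equation}\label{A}\tag{A$_\eps$}
\left\lbrace
\begin{aligned}
&\br(\dd_t\tu+\tu\cdot\nabla\tu)-\Delta\tu+\nabla\tilde p+\eps^{-1}b\,\Theta e_3=-\tfrac12\nh(b\vt^2)-b\,\vt\,\cR\vt,\\
&\dd_t\Theta+Q\Theta+S\dive_h(\tu^h\vt)=\eps^{-1}\tu^3,\qquad \vt=S\Theta,\\
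&\dive\tu=0,\qquad\tu|_{\dd\Omega}=0,\qquad(\tu,\Theta)|_{t=0}=\big(u_0,\,S(\sigma_0/b)\big).
\end{aligned}
\right.
\end{equation}
The two terms on the right of the first line are the quadratic corrections to buoyancy and to inertia. We write $U=(\tu,\vt)$ and $D_t\tu=\dd_t\tu+\tu\cdot\nabla\tu$.

\begin{prop}\label{pr:app}
For $\eps$ small, \eqref{A} has a global solution such that
\[
\|(\tu,\Theta)\|_{X_4}\le C,\qquad \|\bP_h\tu^h-v\|_{X_4}+[\cP\tu^3]_4+[\vt]_4=o(1).
\]
\end{prop}

\begin{prop}\label{pr:high}
This solution satisfies, for all $t\ge0$,
\begin{equation}\label{sup}
\|\Theta\|_{3,\infty}+\|\vt\|_{3,\infty}\le C\eps^{-1/4},\qquad \|\dd_z\Theta\|_{3,\infty}\le C\eps^{-3/4},\qquad\|\nabla\tu\|_3\le C\eps^{-2/3}.
\end{equation}
Moreover
\begin{equation}\label{small}
[Q\Theta]_3+[\eps D_t\tu-\cR\vt]_3\le C\eps^{1/3},
\end{equation}
and the function
\begin{equation}\label{beta}
\beta(t)=\|\nabla\tu\|_3+\|\nabla\Theta\|_3+\eps^{1/3}\|\nabla\tu\|_{L^\infty}+\eps\|D_t\tu\|_{L^\infty}
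\end{equation}
satisfies $\|e^{\gamma t}\beta\|_{L^2(\R_+)}\le C$.
\end{prop}

\subsection{Proof of Proposition \ref{pr:app}}

System \eqref{A} is \eqref{L} with sources $F(U,U)$ and $G(U,U)$, where
\[
F(U,U')=-\br\dive(\tu\otimes\tu')-\tfrac12\nh(b\vt\vt')-b\,\vt\,\cR\vt',\qquad G(U,U')=-\dive_h(\tu^h\vt').
\]
Every term but $b\vt\cR\vt'$ is in divergence form, and for that one we use \eqref{agmon} and \eqref{R}. We find, for $s>1$,
\begin{equation}\label{bil}
[F(U,U')]_{s,-1}+[G(U,U')]_{s,-1}\le C\|U\|_{Y_s}\|U'\|_{Y_s}.
\end{equation}

We look for $U=v+y+W$. Here the layered fields $v$ and $y$ are regarded as pairs with $\vt=0$, and $W$ is the wave part. Given $(y,W)\in Y_4$, let $W^+$ be the wave part of the solution of \eqref{L} with the data of \eqref{A} and the sources $F(U,U)$, $G(U,U)$. Let $y^+$ solve \eqref{linlim} with
\[
H=F(U,U)-F(v,v)-F(v,y)-F(y,v).
\]
A fixed point of $(y,W)\mapsto(y^+,W^+)$ yields a solution of \eqref{A}. Each term of $H$ contains $W$ or is quadratic in $y$. By Propositions \ref{pr:damp} and \ref{pr:lim} and by \eqref{bil},
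\[
\|W^+\|_{Y_4}\le C\delta\big(1+\|U\|_{Y_4}^2\big),\qquad
\|y^+\|_{X_4}\le C\|y\|_{Y_4}^2+C\|W\|_{Y_4}\big(1+\|y\|_{Y_4}+\|W\|_{Y_4}\big).
\]
We use the norm $\|y\|_{Y_4}+\delta^{-1/2}\|W\|_{Y_4}$. The ball of radius $\delta^{1/4}$ is mapped into the ball of radius $C\delta^{1/2}$. On that ball, differences obey
\[
\|W_1^+-W_2^+\|_{Y_4}\le C\delta\|U_1-U_2\|_{Y_4},\qquad
\|y_1^+-y_2^+\|_{Y_4}\le C\delta^{1/4}\|y_1-y_2\|_{Y_4}+C\|W_1-W_2\|_{Y_4}.
\]
The Lipschitz constant is thus at most $C\delta^{1/4}$, and there is a fixed point for small $\eps$. It satisfies $\|U\|_{Y_4}\le C$ and $\|y\|_{X_4}\le C\delta^{1/2}$. Propositions \ref{pr:unif} and \ref{pr:damp} give the remaining bounds. \qed

\subsection{Proof of Proposition \ref{pr:high}}

We now write $F=F(U,U)$ and $G=G(U,U)$.

\medskip
\noindent\underline{\textit{Step 1: the displacement}}. Incompressibility gives $\|\tu^3\|_{j,\infty}\le C\|\tu\|_{j+1}$, which we use for the term $\tu^3\dd_z\tu$. In every other product we put one factor in the norm $\|\cdot\|_{j+1,\infty}$. This yields
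\begin{equation}\label{FG}
\|\tu\cdot\nabla\tu\|_j+\|F\|_j+\|G\|_j\le C\|U\|_{j+1}\|\nabla U\|_{j+1},\qquad j=2,3 .
\end{equation}
Hence $[\tu\cdot\nabla\tu]_3+[F]_3+[G]_3\le C$. Proposition \ref{pr:vert} and \eqref{bern} give
\[
[\nabla\Theta]_3\le C,\qquad [Q\Theta]_3\le C\eps^{1/3},\qquad \sup_t\|\dd_z^2\Theta\|_3\le C\eps^{-1}.
\]
As $\|\Theta\|_3\le C$, interpolation gives $\|\dd_z\Theta\|_3\le C\eps^{-1/2}$. The first two bounds of \eqref{sup} then follow from \eqref{agmon}.

\medskip
\noindent\underline{\textit{Step 2: the viscous term}}. Let $A=-\bP\br^{-1}\Delta$ be the weighted Stokes operator. Stokes regularity gives $\|\tu\|_{H^2}\le C\|A\tu\|$, and the momentum equation reads
\begin{equation}\label{proj}
\dd_t\tu+A\tu=\eps^{-1}\cR\Theta+\bP(F/\br).
\end{equation}
We multiply it by $\br A\tu$. The singular term is $-\eps^{-1}\int\cR\Theta\cdot\Delta\tu$. We integrate by parts, keep the boundary term, and use \eqref{agmon} and \eqref{R}:
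\[
\Big|\int_\Omega\cR\Theta\cdot\Delta\tu\Big|\le\|\nabla\cR\Theta\|\|\nabla\tu\|+2\|\cR\Theta\|_{0,\infty}\|\dd_z\tu\|_{0,\infty}\le C\|\Theta\|_1\|\nabla\tu\|^{1/2}\|A\tu\|^{1/2}.
\]
The same computation with three horizontal derivatives, followed by Young's inequality, gives
\[
\frac d{dt}\|\nabla\tu\|_3^2+c\|A\tu\|_3^2\le C\eps^{-4/3}\big(\|\Theta\|_4^2+\|\nabla\tu\|_3^2\big)+C\|F\|_3^2 .
\]
Consequently
\begin{equation}\label{H2}
\sup_t\|\nabla\tu\|_3+[A\tu]_3\le C\eps^{-2/3}.
\end{equation}
This completes \eqref{sup}. By \eqref{proj}, $[\eps\dd_t\tu-\cR\Theta]_3\le C\eps^{1/3}$, and \eqref{small} follows from Step 1 and \eqref{R}. By \eqref{agmon} and \eqref{H2}, we also have
\begin{equation}\label{Linf}
\sup_t\|\tu\|_{3,\infty}+[\nabla\tu]_{3,\infty}\le C\eps^{-1/3}.
\end{equation}

\medskip
\noindent\underline{\textit{Step 3: the acceleration}}. For $\tau>0$, write $g^\tau(t)=(g(t+\tau)-g(t))/\tau$. By \eqref{FG}, \eqref{H2} and \eqref{bern}, we have $\|F\|_2+\|G\|_2\le C\eps^{-2/3}$ at all times. Hence $\|\dd_t\Theta\|_2$ and $\|(\dd_t+A)(\tu-u_0)\|_2$ are at most $C\eps^{-1}$ at all times. Since $e^{-tA}$ is a contraction of $L^2(\br\,dx)$, it follows that
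\[
\|(\tu^\tau,\Theta^\tau)(0)\|_2\le C\eps^{-1}.
\]
The equations and Step 2 also give $[U^\tau]_2\le[\dd_tU]_2\le C\eps^{-1}$.

The pair $(\tu^\tau,\Theta^\tau)$ solves \eqref{L} with the source $F(U^\tau,U(\cdot+\tau))+F(U,U^\tau)$, and similarly for $G$. Its norm $m$ in $X_2$ is finite. Proposition \ref{pr:unif}, \eqref{bil} and \eqref{Yint} yield
\[
m\le C\eps^{-1}+C\|U^\tau\|_{Y_2}\le C\eps^{-1}+C\eps^{-1/4}m^{3/4}.
\]
Thus $m\le C\eps^{-1}$. Letting $\tau\to0$, we get $[\dd_t\tu]_{2,\infty}\le C[\nabla\dd_t\tu]_2\le C\eps^{-1}$. Together with \eqref{Linf} and Step 1, this proves the bound on $\beta$. \qed

\section{Consistency of the approximate system}\label{sec:cons}

Let $\eta=\eps\Theta$. It vanishes on $\dd\Omega$, and by \eqref{sup}, for $\eps$ small,
\[
\|\eta\|_{L^\infty}\le d:=C\eps^{3/4},\qquad \|\dd_z\eta\|_{L^\infty}\le C\eps^{1/4}\le\tfrac12 .
\]
So $r\mapsto r+\eta(t,x_h,r)$ is a diffeomorphism of $[0,1]$. We call its inverse $z\mapsto\tR(t,x_h,z)$, and we define the approximate density by
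\[
\tr=\br(\tR).
\]
Its level surfaces are the graphs $z=r+\eta(t,x_h,r)$. From here on we omit the arguments $(t,x_h)$. The failure of these surfaces to move with $\tu$ is measured by
\[
\cG(r)=\dd_t\Theta(r)+\tu^h\big(r+\eta(r)\big)\cdot\nh\Theta(r)-\eps^{-1}\tu^3\big(r+\eta(r)\big).
\]

\begin{prop}\label{pr:cons}
There are $\tilde P$ and $\cF$ such that
\begin{equation}\label{apmom}
\tr\,D_t\tu-\Delta\tu+\nabla\tilde P+\eps^{-2}\tr\,e_3=\cF ,
\end{equation}
and
\[
\eps^{-1}\big\|\rho|_{t=0}-\tr|_{t=0}\big\|+\int_0^\infty\big(\|\cF\|+\|\cG\|\big)\,dt\le C\eps^{1/3},\qquad \int_0^\infty\|\cF\|^2\,dt\le C .
\]
\end{prop}

\begin{proof}
\noindent\underline{\textit{Step 1: the density}}. For $g\in H^1(0,1)$, Young's convolution inequality gives
\begin{equation}\label{trans}
\Big\|\sup_{|r-z|\le d}|g(r)-g(z)|\Big\|_{L^2_z}\le2d\,\|g'\|_{L^2}.
\end{equation}
Let $\langle g\rangle(z)$ be the mean of $g$ between $\tR(z)$ and $z$. Since $z-\tR=\eps\Theta(\tR)$, we have
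\[
\varrho:=\eps^{-1}(\tr-\br)=\Theta(\tR)\,\langle b\rangle .
\]
Hence, by \eqref{trans},
\begin{equation}\label{rho}
\|\varrho\|\le C\|\Theta\|,\qquad \|\varrho\|_{L^\infty}\le C\|\Theta\|_{L^\infty},\qquad\|\varrho-b\Theta\|\le C\eps^{3/4}\|\nabla\Theta\| .
\end{equation}
At $t=0$ we have $\|\nabla\Theta\|\le C$, and $\|\sigma_0-b\Theta\|=\|bQ(\sigma_0/b)\|\le C\eps^{1/3}$ by \eqref{bern}. This gives the estimate of the initial density.

\medskip
\noindent\underline{\textit{Step 2: the momentum equation}}. Writing $\tr$ as a superposition of layers, we have
\[
\int_0^z\tr\,dz'=\br(1)z+\int_0^1b(r)\min\big(z,r+\eta(r)\big)\,dr,\qquad\text{so}\qquad
\nh\int_0^z\tr\,dz'=\int_0^{\tR}b\,\nh\eta\,dr .
\]
Any field $g\,e_3$ equals $-\nh\int_0^zg$ up to a gradient. Therefore, up to a gradient,
\[
\eps^{-2}(\tr-b\eta)\,e_3=\eps^{-2}\int_{\tR}^zb\,\nh\eta\,dr=\Theta(\tR)\,\langle b\nh\Theta\rangle .
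\]
Comparing with \eqref{A}, we obtain \eqref{apmom} with $\cF=\cF_1+\cF_2+\cF_3$, where
\begin{align*}
\cF_1&=\varrho\,(\eps D_t\tu-\cR\vt)+(\varrho-b\vt)\,\cR\vt,\\
\cF_2&=\Theta(\tR)\,\langle b\nh\Theta\rangle-b\,\Theta\nh\Theta,\\
\cF_3&=\tfrac12\,b\,\nh\big((\Theta+\vt)\,Q\Theta\big).
\end{align*}
By \eqref{trans} and \eqref{sup},
\[
\|\cF_2\|\le Cd\,\|\Theta\|_{3,\infty}\|\nabla\Theta\|_1\le C\eps^{1/2}\beta .
\]
By \eqref{small} and \eqref{rho}, we have $[\varrho-b\vt]_0\le C\eps^{1/3}$. By \eqref{R}, $\|\cR\vt\|_{L^\infty}\le C$. Using \eqref{small} again, we conclude that
\[
\|\cF\|\le\mu(t)\big(1+\|\Theta\|_{3,\infty}+\|\vt\|_{3,\infty}\big),\qquad \|e^{\gamma t}\mu\|_{L^2(\R_+)}\le C\eps^{1/3}.
\]
The factor in parentheses is at most $C(1+\beta)$, which gives the bound in $L^1(\R_+)$. It is also at most $C\eps^{-1/4}$, which gives the bound in $L^2(\R_+)$.

\medskip
\noindent\underline{\textit{Step 3: the level surfaces}}. We insert the equation for $\Theta$ and use $\dive_h\tu^h=-\dd_z\tu^3$:
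\begin{align*}
\cG={}&-Q\Theta+Q\dive_h(\tu^h\vt)+\dive_h(\tu^hQ\Theta)+\big(\tu^h(r+\eta)-\tu^h(r)\big)\cdot\nh\Theta\\
&-\eps^{-1}\big(\tu^3(r+\eta)-\tu^3(r)-\eta\,\dd_z\tu^3(r)\big).
\end{align*}
By \eqref{bern}, the first three terms are bounded in $L^2(\Omega)$ by $C\eps^{1/3}(\beta+\beta^2)$. By the Cauchy--Schwarz inequality in $z$, the last two are bounded pointwise by
\[
d^{1/2}\,|\nh\Theta|\,\sup_{x_h}\|\dd_z\tu\|_{L^2_z}\qquad\text{and}\qquad d^{1/2}\,|\Theta|\,\sup_{x_h}\|\dd_z\dive_h\tu^h\|_{L^2_z}.
\]
Both suprema are at most $C\|\nabla\tu\|_3$, and $\|\Theta\|_1\le C$. Since $d^{1/2}\le C\eps^{3/8}$, we get $\|\cG\|\le C\eps^{1/3}(\beta+\beta^2)$. It remains to integrate in time.
\end{proof}

\section{Convergence as $\eps\to0$ and proof of the main result}\label{sec:proof}

Let $(\rho,u)$ be the solution given by Theorem \ref{thm:local}. For $\eps$ small the initial density decreases in $z$ from $\br(0)$ to $\br(1)$. Hence $\rho=\br(R)$, where $R$ takes values in $[0,1]$ and is transported by $u$. We set
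\[
\xi=u-\tu,\qquad\zeta=\eps^{-1}(\tR-R),
\]
so that $|\rho-\tr|\simeq\eps|\zeta|$. Subtracting \eqref{apmom} from \eqref{INS} gives
\begin{equation}\label{diff}
\rho(\dd_t\xi+u\cdot\nabla\xi)-\Delta\xi+\nabla\Pi=-\eps^{-2}(\rho-\tr)e_3-\rho\,\xi\cdot\nabla\tu-(\rho-\tr)D_t\tu-\cF,
\end{equation}
with $\xi|_{t=0}=0$. The definition \eqref{beta} of $\beta$ implies
\begin{equation}\label{betause}
\|\tu\|_{L^\infty}+\|\dd_z\tu^3\|_{L^\infty}+\|\nh\Theta\|_{L^\infty}\le C\beta,\qquad
\|\xi\cdot\nabla\tu\|\le C\|\xi\|_{0,\infty}\|\nabla\tu\|_2\le C\beta\|\nabla\xi\| .
\end{equation}

\begin{prop}\label{pr:rel}
For all $t<T^\star$,
\[
\|\xi(t)\|^2+\eps^{-2}\|(\rho-\tr)(t)\|^2+\int_0^t\|\nabla\xi\|^2\,dt'\le C\eps^{2/3}.
\]
\end{prop}

\begin{proof}
Define
\[
\Psi(t,x)=\int_{R(t,x)}^{\tR(t,x)}b(r)\big(z-r-\eta(r)\big)\,dr,\qquad
\cE=\frac12\int_\Omega\rho|\xi|^2+\eps^{-2}\int_\Omega\Psi .
\]
The function $z-r-\eta(r)$ vanishes at $r=\tR$, and its derivative in $r$ lies in $[-\frac32,-\frac12]$. Hence $\Psi\simeq(\tR-R)^2$ and $\cE\simeq\|\xi\|^2+\|\zeta\|^2$.

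The endpoints contribute nothing to the material derivative of $\Psi$, because $R$ is transported and the integrand vanishes at $\tR$. Since $\int_R^{\tR}b\,dr=\rho-\tr$, we get
\begin{align*}
\eps^{-2}(\dd_t+u\cdot\nabla)\Psi
&=\eps^{-2}\int_R^{\tR}b(r)\big(u^3(z)-\dd_t\eta(r)-u^h(z)\cdot\nh\eta(r)\big)\,dr\\
&=\eps^{-2}(\rho-\tr)\,\xi^3+\eps^{-1}\int_R^{\tR}b(r)J(r)\,dr,
\end{align*}
where
\[
J=-\cG(r)+\eps^{-1}\big(\tu^3(z)-\tu^3(r+\eta)\big)-\big(\tu^h(z)-\tu^h(r+\eta)+\xi^h(z)\big)\cdot\nh\Theta(r).
\]
For $r$ between $R$ and $\tR$ we have $|z-r-\eta(r)|\le2\eps|\zeta|$. By \eqref{sup} and \eqref{beta}, we also have $\eps\|\nabla\tu\|_{L^\infty}\|\nh\Theta\|_{L^\infty}\le C\beta$. With \eqref{betause}, this gives
\[
|J|\le|\cG(r)|+C\beta\big(|\zeta|+|\xi|\big).
\]
Let $\cG^*$ be the Hardy--Littlewood maximal function of $\cG$ in the variable $r$. Then
\[
\Big|\eps^{-1}\int_R^{\tR}bJ\,dr\Big|\le C|\zeta|\,\cG^*(\tR)+C\beta|\zeta|\big(|\zeta|+|\xi|\big).
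\]
The map $z\mapsto\tR$ is uniformly bi-Lipschitz, so $\|\cG^*(\tR)\|\le C\|\cG\|$.

We now multiply \eqref{diff} by $\xi$, integrate, and add the integral of $\eps^{-2}(\dd_t+u\cdot\nabla)\Psi$. The two singular terms $\mp\eps^{-2}\int(\rho-\tr)\xi^3$ cancel. Using \eqref{betause} and $\|(\rho-\tr)D_t\tu\|\le C\beta\|\zeta\|$, we obtain
\[
\cE'+\tfrac12\|\nabla\xi\|^2\le C(\beta+\beta^2)\,\cE+C\big(\|\cF\|+\|\cG\|\big)\cE^{1/2}.
\]
By Proposition \ref{pr:high}, $\int_0^\infty(\beta+\beta^2)\,dt\le C$. We conclude with Gronwall's lemma and Proposition \ref{pr:cons}.
\end{proof}

\begin{prop}\label{pr:H1}
For $\eps$ small, $\|\nabla\xi(t)\|^2\le C\eps^{-1/3}$ for all $t<T^\star$.
\end{prop}

\begin{proof}
Let $n=\|\nabla\xi\|^2$. We write \eqref{diff} as $\rho\,\dd_t\xi-\Delta\xi+\nabla\Pi=\mathcal H$. Multiplying by $\dd_t\xi$ and using Stokes regularity gives
\[
n'+c\|\xi\|_{H^2}^2\le C\|\mathcal H\|^2 .
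\]
We have $\|\xi\cdot\nabla\xi\|^2\le Cn^{3/2}\|\xi\|_{H^2}$. By \eqref{betause}, $\|\tu\cdot\nabla\xi\|^2+\|\xi\cdot\nabla\tu\|^2\le C\beta^2n$. Proposition \ref{pr:rel} gives $\|\rho-\tr\|\le C\eps^{4/3}$, so that
\[
\big\|(\rho-\tr)(\eps^{-2}e_3+D_t\tu)\big\|^2\le C\eps^{-4/3}+C\beta^2 .
\]
Therefore
\begin{equation}\label{ode}
n'\le C(n^2+\beta^2)\,n+C\eps^{-4/3}+C\big(\beta^2+\|\cF\|^2\big),\qquad n(0)=0,\qquad\int_0^{T^\star}n\,dt\le C\eps^{2/3}.
\end{equation}

Suppose that $n\le\eps^{-1/2}$ on $[0,T]$. Then $\int_0^Tn^2\,dt\le C\eps^{1/6}$. For each $t\le T$ there is $t_0\in[0,t]$ with $t-t_0\le\eps$ and $n(t_0)\le C\eps^{-1/3}$. Indeed, we take $t_0=0$ if $t\le\eps$, and otherwise we use the last bound in \eqref{ode} on $[t-\eps,t]$. Gronwall's lemma on $[t_0,t]$ gives
\[
n(t)\le C\big(\eps^{-1/3}+\eps\cdot\eps^{-4/3}+1\big)\le C_1\eps^{-1/3},
\]
with $C_1$ independent of $T$ and $\eps$. For $\eps$ small this is less than $\frac12\eps^{-1/2}$. As $n$ is continuous, the bound holds on all of $[0,T^\star)$.
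\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:main}.} By Proposition \ref{pr:H1} and \eqref{sup}, $\|\nabla u(t)\|\le C\eps^{-2/3}$ on $[0,T^\star)$. Theorem \ref{thm:local} then gives $T^\star=\infty$.

Proposition \ref{pr:app} and \eqref{rho} give $\|\tu\|+\eps^{-1}\|\tr-\br\|\le Ce^{-\gamma t}$. With Proposition \ref{pr:rel}, this proves \eqref{decay}. The same two propositions and Poincar\'e's inequality prove \eqref{conv1}.

Finally, let $E=\|\sqrt{\br}\,\cP\tu^3\|^2+\|\Theta\|_b^2$. By Proposition \ref{pr:app} and \eqref{small}, $\int_0^\infty E\,dt=o(1)$. By \eqref{en},
\[
E'\le C\big(\|F\|\,\|\cP\tu^3\|+\|G\|\,\|\vt\|\big).
\]
The time integral of the right-hand side is $o(1)$, by \eqref{FG} and Proposition \ref{pr:app}. Thus $E(t)\le E(t')+o(1)$ whenever $t'\le t$. Averaging over $t'\in(0,t)$ gives $E(t)\le(1+t^{-1})\,o(1)$. Together with \eqref{rho} and Propositions \ref{pr:app} and \ref{pr:rel}, this proves \eqref{conv2}. \qed

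\end{document}
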